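\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\title{The sharp minimum degree condition for removable matchings in $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching $M$ of a $k$-connected graph $G$ is \emph{$k$-removable} if $G-M$ is $k$-connected. We prove that a $k$-connected graph of order $n$ and minimum degree $\delta$ has a $k$-removable matching of size
\[
\begin{cases}
\min\{\delta,\lfloor n/2\rfloor\}&\text{if }\delta\ge k+2,\\
\min\{k,\lfloor n/2\rfloor\}&\text{if }\delta=k+1.
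\end{cases}
\]
Both bounds are best possible. The first was conjectured by Li, Zhou, Fujita, and Mao, and was previously known for $k\le2$. Together they determine, for all $k$ and $m$, the least minimum degree that forces a $k$-removable matching of size $m$ in a $k$-connected graph with at least $2m$ vertices.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $N(x)$ for the neighborhood of a vertex $x$ in $G$, and put $N[x]=N(x)\cup\{x\}$. The degree of $x$ in a graph $H$ is $d_H(x)$, and $\delta(G)$ is the minimum degree of $G$. We use $+$ and $-$ for adding and deleting single elements of a set or edges of a graph. An edge or a matching of a $k$-connected graph is \emph{$k$-removable} if deleting it leaves a $k$-connected graph. An \emph{$m$-matching} is a matching with $m$ edges.

The subject begins with the following result.

\begin{theorem}[Halin \cite{halin}]
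A $k$-connected graph of minimum degree at least $k+1$ has a $k$-removable edge.
\end{theorem}

Hasunuma \cite{hasunuma} conjectured an extension from an edge to an arbitrary tree. It was proved by Clay and Jord\'an \cite{cj}, and extended to forests by Liu and Ning \cite{ln}. Li, Zhou, Fujita, and Mao \cite{lzfm} began the study of removable matchings, for which much weaker degree conditions suffice. The two strongest results for general $k$ are as follows.

\begin{theorem}[Chu, Kim, and Park \cite{ckp}]\label{thm:ckp}
Let $G$ be a $k$-connected graph with at least $2m$ vertices. Then $G$ has a $k$-removable $m$-matching if $m\le k$ and $\delta(G)\ge\max\{k+\lceil m/2\rceil,2m\}$, or if $m>k$ and $\delta(G)\ge k+m$.
\end{theorem}

\begin{theorem}[Chu \cite{chu}]\label{thm:chu}
A $k$-connected graph $G$ with $\delta(G)\ge\max\{k+1,2m-2\}$ has a $k$-removable $m$-matching, unless $G\cong K_{2m-1}$, or $(k,m)=(1,2)$ and $G$ is a cycle.
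\end{theorem}

These theorems give removable matchings of size about $\max\{\delta(G)/2,\delta(G)-k\}$. Every graph of order $n$ has a matching of size $\min\{\delta(G),\lfloor n/2\rfloor\}$, and it was conjectured that removability costs nothing.

\begin{conjecture}[Li, Zhou, Fujita, and Mao {\cite[Conjecture 6.3]{lzfm}}]\label{conj}
A $k$-connected graph $G$ of order $n$ with $\delta(G)\ge k+2$ has a $k$-removable matching of size $\min\{\delta(G),\lfloor n/2\rfloor\}$.
\end{conjecture}

The case $k=1$ is proved in \cite{lzfm}, and Hwang and Kim \cite{hk} proved the case $k=2$. Our main result proves the conjecture for all $k$. It also gives the optimal bound at minimum degree $k+1$.

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $G$ be a $k$-connected graph of order $n$ and minimum degree $\delta$.
\begin{itemize}
\item[(a)] If $\delta\ge k+2$, then $G$ has a $k$-removable matching of size $\min\{\delta,\lfloor n/2\rfloor\}$.
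\item[(b)] If $\delta=k+1$, then $G$ has a $k$-removable matching of size $\min\{k,\lfloor n/2\rfloor\}$.
\end{itemize}
\end{theorem}

This gives the optimal form of Theorem~\ref{thm:ckp}.

\begin{corollary}\label{cor:threshold}
For $k,m\ge1$, a $k$-connected graph $G$ with at least $2m$ vertices has a $k$-removable $m$-matching if
\[
\delta(G)\ \ge\ \begin{cases}k+1&\text{if }m\le k,\\ \max\{k+2,m\}&\text{if }m>k.\end{cases}
\]
For no pair $(k,m)$ can this bound be lowered.
\end{corollary}
\begin{proof}
Subsets of $k$-removable matchings are $k$-removable, so sufficiency follows from Theorem~\ref{thm:main}. For sharpness, let $r$ be large. The graph $K_{k,r}$ has no $k$-removable edge, which settles $m\le k$. The graph $K_{m-1,r}$ has no $m$-matching, which settles $m\ge k+2$. For $m=k+1$, take the join of an $r$-cycle with $k-1$ isolated vertices, as in \cite{lzfm}. It is $k$-connected with minimum degree $k+1$. Every $(k+1)$-matching contains two edges of the cycle, so its deletion turns the other $k-1$ vertices into a vertex cut.
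\end{proof}

Section~\ref{sec:witness} treats pairs of overlapping cuts. Section~\ref{sec:key} shows how to choose a maximum removable matching and an uncovered vertex that has almost no uncovered neighbors, even after an exchange. Sections~\ref{sec:a} and~\ref{sec:b} prove the two parts of Theorem~\ref{thm:main} by counting the edges that block augmentations. Section~\ref{sec:remarks} contains concluding remarks.

\section{Witnesses in $k$-connected graphs}\label{sec:witness}

In Sections~\ref{sec:witness}--\ref{sec:b}, $G$ is a $k$-connected graph with vertex set $V$, order $n$, and minimum degree $\delta\ge k+1$. All subgraphs are spanning. Adjacency refers to $G$ unless we say otherwise.

A \emph{separation} is an ordered partition $(A,S,B)$ of $V$ whose \emph{sides} $A$ and $B$ are nonempty. An edge \emph{crosses} it if it joins $A$ to $B$. A \emph{cut} is a separation with $|S|=k-1$. The two sides of a cut have total size
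\[\ell:=n-k+1.\]
A side is \emph{small} if its size is less than $\ell/2$, and \emph{large} otherwise. A subgraph is $k$-connected if and only if every cut is crossed by one of its edges.

Adapting the terminology of \cite{ckp}, we call a cut a \emph{witness} for $xy$ in a subgraph $H$ if $xy$ is the only edge of $H$ that crosses it. The side containing $x$ is the \emph{$x$-side}, and the other is the \emph{far side from $x$}.

\begin{observation}\label{obs:sep}
Let $H$ be $k$-connected and let $(A,S,B)$ be a separation.
\begin{itemize}
\item[(i)] If no edge of $H$ crosses it, then $|S|\ge k$.
\item[(ii)] If all crossing edges of $H$ meet one vertex $x\in A$, and $A\ne\{x\}$, then $|S|\ge k-1$.
\item[(iii)] If at most one edge of $H$ crosses it, then $|S|\ge k-1$.
\end{itemize}
\end{observation}
\begin{proof}
Part (i) is clear, and (ii) follows by moving $x$ into $S$. Part (iii) follows from (ii) unless both sides are singletons, in which case $|S|=n-2\ge k-1$.
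\end{proof}

Let $(A,S,B)$ and $(C,T,D)$ be separations. The \emph{corner} $A\cap C$ has \emph{boundary}
\[Q=(S\cap C)\cup(S\cap T)\cup(A\cap T).\]
An edge \emph{leaves} this corner if it joins $A\cap C$ to $B\cup D$. Such an edge crosses one of the two separations. If the corner is nonempty, then $(A\cap C,Q,B\cup D)$ is a separation. The boundary $Q'$ of the opposite corner $B\cap D$ satisfies
\begin{equation}\label{eq:mod}
|Q|+|Q'|=|S|+|T|.
\end{equation}
For two cuts we also have $|A|-|D|=|A\cap C|-|B\cap D|+|Q|-(k-1)$. Hence
\begin{equation}\label{eq:size}
\text{if }A\cap C\neq\emptyset,\ B\cap D=\emptyset,\text{ and }|Q|\ge k-1,\text{ then }|D|<|A|,\text{ that is, }|B|+|D|<\ell.
\end{equation}

The next lemma is a variant of the one behind Mader's theorem on cycles of critical edges \cite{mader} (see also \cite{kriesell}).

\begin{lemma}\label{lem:mader}
Let $H$ be $k$-connected, and let $(A,S,B)$ and $(C,T,D)$ be cuts with $x\in A\cap C$. Suppose that every edge of $H$ crossing either cut meets $x$, and that none crosses both. If at least $k-1$ vertices other than $x$ lie outside $B\cup D$, then
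\[B\cap D=\emptyset\quad\text{and}\quad|B|+|D|<\ell.\]
In particular, this holds for witnesses of two distinct edges at $x$ whenever $d_H(x)\ge k+1$.
\end{lemma}
\begin{proof}
The boundary of $A\cap C$ has size at least $k-1$. This is the hypothesis if $A\cap C=\{x\}$, and Observation~\ref{obs:sep}(ii) otherwise. By \eqref{eq:mod}, the boundary of $B\cap D$ has size at most $k-1$. No edge of $H$ leaves $B\cap D$, so this corner is empty and \eqref{eq:size} applies.
\end{proof}

\begin{lemma}\label{lem:uncross}
Let $H$ be $k$-connected. Let $(A,S,B)$ and $(C,T,D)$ be witnesses in $H$ for distinct edges $pq$ and $xy$, where $p\in A$ and $x\in A\cap C$. If $x=p$, assume that $d_H(x)\ge k+1$. Then either $|D|<|A|$, or $xy$ has a witness in $H$ whose $x$-side is contained in $(A\cap C)-p$.
\end{lemma}
\begin{proof}
If $x=p$, apply Lemma~\ref{lem:mader}. Let $x\ne p$, so that $y\notin B$. The edges of $H$ leaving $A\cap C$ are $xy$ and, if $p\in C$, also $pq$. The only edge of $H$ that can leave $B\cap D$ is $pq$. Let $Q$ and $Q'$ be as above.

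If $|Q|\le k-2$, then $p\in C$ by Observation~\ref{obs:sep}(iii). By the same observation, $((A\cap C)-p,\,Q+p,\,B\cup D)$ is the required witness.

Now let $|Q|\ge k-1$. If $B\cap D=\emptyset$, apply \eqref{eq:size}. Otherwise \eqref{eq:mod} and Observation~\ref{obs:sep} give $q\in D$ and $|Q|=|Q'|=k-1$. Since $pq$ does not cross $(C,T,D)$, we have $p\notin C$. Thus $(A\cap C,Q,B\cup D)$ is the required witness.
\end{proof}

\section{Uncovered vertices of a maximum removable matching}\label{sec:key}

Let $s$ be the largest size of a $k$-removable matching of $G$. From now on, a \emph{maximum matching} means a $k$-removable $s$-matching. Let $M$ be one, and put $H=G-M$. If $x$ is covered by $M$, then $x'$ denotes its partner.

A witness for $xy$ in $H$ is \emph{proper} if $\delta\ge k+2$, or if no edge of $M$ at $x$ or $y$ crosses it. An edge of $H$ is \emph{tight} (for $M$) if it has a proper witness.

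\begin{observation}\label{obs:tight}
The following hold.
\begin{itemize}
\item[(i)] For proper witnesses of two distinct edges at $x$, the far sides from $x$ are disjoint and have total size less than $\ell$.
\item[(ii)] Each side of a proper witness has at least $\delta-k+1$ vertices.
\item[(iii)] If $v$ is uncovered and $vx$ is an edge that is not tight, then $x$ is covered and $M-xx'+vx$ is a maximum matching. If $\delta\ge k+2$, then $H-vx$ is also $k$-connected.
\end{itemize}
\end{observation}
\begin{proof}
In (i), $x$ has at most two neighbors in the far sides if $\delta=k+1$, and at most three otherwise. So Lemma~\ref{lem:mader} applies.

In (ii), an end of the edge has at most $\delta-k$ neighbors in its far side, so its own side contains another vertex. That vertex has at most one neighbor in the opposite side, which gives the bound.

In (iii), let $M^*$ be $M+vx$ if $x$ is uncovered, and $M-xx'+vx$ otherwise. A cut crossed by no edge of $G-M^*$ would be a proper witness for $vx$. Thus $M^*$ is $k$-removable, and $x$ is covered by the maximality of $s$. The last assertion holds because every witness is proper when $\delta\ge k+2$.
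\end{proof}

The exchange in (iii) is also used in \cite{ckp,chu}. By (iii), every edge between two uncovered vertices is tight. We distinguish two cases for the rest of the proof.

\medskip\noindent
\textbf{Case I.} Some maximum matching leaves both ends of an edge uncovered. Choose such a matching $M_0$, such an edge $pq$, and a witness $(A,S,B)$ for $pq$ in $G-M_0$ with $p\in A$, so that $|A|$ is minimum over all these choices.

\smallskip\noindent
\textbf{Case II.} No maximum matching does so. Here we put $A=S=\emptyset$ and ignore all references to $p$, $q$, and the cut $(A,S,B)$.

\begin{lemma}\label{lem:key}
Let $M$ be a maximum matching, and let $u,y$ be distinct uncovered vertices. In Case I, assume that $u\in A$ and that $(A,S,B)$ is a witness for $pq$ in $G-M$. Let $ux\ne pq$ be an edge of $G$. Then $x$ is covered. Moreover, if $yx'$ is an edge that is not tight, then all of the following hold:
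\begin{itemize}
\item[(i)] we are in Case I, $\delta=k+1$, and $xx'$ crosses $(A,S,B)$;
\item[(ii)] in every witness for $ux$ in $G-(M-xx'+yx')$, the vertex $y$ lies in the $u$-side and $x'$ lies in the $x$-side;
\item[(iii)] $y$ is not adjacent to $x$.
\end{itemize}
\end{lemma}
\begin{proof}
If $x$ is uncovered, put $M^*=M$. Otherwise suppose that $yx'$ is an edge that is not tight, and put $M^*=M-xx'+yx'$. Then $M^*$ is a maximum matching that misses $u$ and $x$, so we are in Case I. Let $H=G-M$ and $H^*=G-M^*$, and let $(C,T,D)$ be a witness for $ux$ in $H^*$ with $u\in C$. If $M^*\ne M$, then $xx'\in E(H^*)$, so $x'\notin C$.

Suppose that both cuts are witnesses in a $k$-connected graph $H^0$ that is one of $H$, $H^*$, and $H-yx'$. By Lemma~\ref{lem:uncross}, either $|D|<|A|$, or $ux$ has a witness in $H^0$ whose $u$-side lies in $(A\cap C)-p$. The latter is also a witness in $H^*$, because the only possible extra edge is $xx'$, which has no end in $C$. Both outcomes contradict the minimality of $|A|$. So no such $H^0$ exists.

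We could take $H^0=H$ if $M^*=M$, or if $yx'$ did not cross $(C,T,D)$. We could take $H^0=H-yx'$ if $\delta\ge k+2$, and $H^0=H^*$ if $xx'$ did not cross $(A,S,B)$. Hence $x$ is covered, and (i) and (ii) hold. Finally, (ii) implies (iii), since an edge $yx$ would belong to $H^*$ and cross $(C,T,D)$.
\end{proof}

Both proofs below fix a maximum matching $M$ and two uncovered vertices $u$ and $v$, and use the following notation. Let $H=G-M$ and
\[R=\{x\in N(v): vx\text{ is not tight for }M\}.\]
Put $M_y=M$ if $y$ is uncovered, and $M_y=M-yy'+vy'$ if $y'\in R$. In both cases $M_y$ is a maximum matching that misses $y$. Primes always refer to partners in $M$.

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:a}

Let $\delta\ge k+2$, and suppose that $s<\min\{\delta,\lfloor n/2\rfloor\}$. Every maximum matching then misses at least two vertices.

\begin{claim}\label{clm:start}
In Case I, there is a maximum matching $M$ missing $q$ and some $u\in A$ such that $(A,S,B)$ is a witness for $pq$ in $G-M$ and the following holds. If $u=p$, then at least two vertices of $A-p$ have partners outside $N(p)$.
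\end{claim}
\begin{proof}
Start with $M=M_0$. If $A-p$ has an uncovered vertex, take it as $u$. If $pz'$ is an edge that is not tight for some $z\in A-p$, then $z'\notin B$, and we take the matching $M-zz'+pz'$ with $u=z$.

Otherwise, let $j$ be the number of $z\in A-p$ with $z'\in N(p)$. The $j$ edges $pz'$ are tight. By Observation~\ref{obs:tight}, their far sides from $p$ are disjoint subsets of $A\cup S$, and each contains two non-neighbors of $p$. Therefore
\[2j\le|(A\cup S)\setminus N[p]|\le|A|+k-1-\delta\le|A|-3.\]
Thus $|A|-1-j\ge2$, and we take $u=p$.
\end{proof}

In Case I, take $M$ and $u$ from Claim~\ref{clm:start}, and let $v=q$. In Case II, take any maximum matching $M$ and any two uncovered vertices $u,v$, and put $B=V-u$. Let $\varepsilon=1$ if $u=p$, and $\varepsilon=0$ otherwise. Let $t$ be the number of tight edges at $v$, so that $|R|\ge\delta-t$. Define
\[\Phi=N(u)-v,\qquad Z=\{y\in B-v: y\text{ is uncovered or }y'\in R\},\qquad\mu=|(A\cup S)\setminus N[u]|.\]
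There are $|R|+n-2s-2$ vertices other than $u,v$ that are uncovered or have a partner in $R$. By Lemma~\ref{lem:key}, none of them is adjacent to $u$. Also, in Case I, $u$ has at least $\delta-\varepsilon$ neighbors in $A\cup S$. Hence
\begin{equation}\label{eq:Z}
|Z|\ge|R|+n-2s-2-\mu,\qquad\text{and in Case I,}\quad|A|-1-\mu\ge3-\varepsilon.
\end{equation}

We now define \emph{arcs} $y\to w$, with \emph{tail} $y$ and \emph{head} $w$. There is an arc $v\to w$ for each tight edge $vw$. For $y\in Z$, there is an arc $y\to w$ for each neighbor $w$ of $y$ that is missed by $M_y$ or is matched by $M_y$ to a vertex of $\Phi$.

\begin{claim}\label{clm:arcs}
We have $t\ge2+\varepsilon$. Each $y\in Z$ is the tail of at least two arcs, and their edges are tight for $M_y$. No head lies in $R\cup(A-p)$, and $u$ is a head only if $u=p$.
\end{claim}
\begin{proof}
Let $y\in Z+v$. Since $R\cap A=\emptyset$, the edges in which $M_y$ and $M$ differ avoid $A$. So in Case I, $(A,S,B)$ is a witness for $pq$ in $G-M_y$, and $y$ has no neighbor in $A-p$. By Lemma~\ref{lem:key}, $M_y$ covers $\Phi$. By the same lemma, an edge at $y$ is tight for $M_y$ unless its other end is matched by $M_y$ to a vertex outside $\Phi$.

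The number of vertices matched in this way is $2s-|\Phi|\le\delta-2+\varepsilon$. If $\varepsilon=1$, two of them lie in $A-p$. Thus $y$ has at least $2+\varepsilon$ other neighbors, which proves the first two assertions.

Let $y\to w$ be an arc with $y,w\ne v$. Then $w$ is uncovered by $M$ or $w'\in\Phi$, so Lemma~\ref{lem:key}, applied to $M,u,v$, gives $w\notin R$. The remaining assertions follow from what we have shown about the neighbors of $y$ and of $u$.
\end{proof}

For $y\in Z+v$, let $H^y=H-vy'$ if $y$ is covered, and $H^y=H$ otherwise. This graph is $k$-connected, and $y$ has degree at least $k+1$ in it. We assign a witness to each arc.
\begin{itemize}
\item For $v\to w$, take a witness in $H$, using $(A,S,B)$ if $w=p$.
\item For $y\to v$, either $y$ is uncovered or $y'\in\Phi$, so $vy$ is tight for $M$ by Observation~\ref{obs:tight}(iii) or Lemma~\ref{lem:key}. Take the witness already assigned to $v\to y$.
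\item For every other arc $y\to w$, take a witness in $G-M_y$.
\end{itemize}
In each case we obtain a witness in $H^y$, and we call its sides the \emph{tail side} and the \emph{head side}. The only edge of $H$ other than $yw$ that can cross it is $vy'$. If this happens, then $y'$ is in the tail side and $v$ is in the head side, because $yy'\in E(G-M_y)$ and $w\ne y'$. By Lemma~\ref{lem:mader} in $H^y$,
\begin{equation}\label{eq:tail}
\text{two arcs with the same tail have disjoint head sides of total size less than }\ell.
\end{equation}
An arc is \emph{small} if its head side is small. By \eqref{eq:tail}, all but at most one of the arcs with a given tail are small. Two arcs with the same head \emph{collide} if their tail sides have total size at least $\ell$. In particular, two small arcs with the same head collide.

\begin{claim}\label{clm:collide}
If two arcs collide, then both head sides contain $v$, and all arcs with tail $v$ are small. There are no two colliding pairs with four distinct tails.
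\end{claim}
\begin{proof}
Let $y_1\to w$ and $y_2\to w$ collide. Denote their witnesses by $(C_i,T_i,D_i)$, where $y_i\in C_i$. By Observation~\ref{obs:tight}(i), $w\ne v$. Since also $w\notin R$, no edge of $H$ crosses both cuts. Let $Q$ be the boundary of $D_1\cap D_2$.

Neither $y_1w$ nor $y_2w$ leaves $C_1\cap C_2$. If $vy_1'$ leaves this corner, then $y_1'\in C_2$, so $v\notin D_2$ and $vy_2'$ does not leave it. Hence one of $H^{y_1}$ and $H^{y_2}$ has no edge leaving $C_1\cap C_2$. If $|Q|\ge k-1$, then this corner is empty by \eqref{eq:mod}, and \eqref{eq:size} gives $|C_1|+|C_2|<\ell$. Therefore $|Q|\le k-2$.

Since $d_H(w)\ge k+1$, we have $D_1\cap D_2\neq\{w\}$. Put $F=C_1\cup C_2$, and note that $|F|\ge\ell/2$. The separation $((D_1\cap D_2)-w,\,Q+w,\,F)$ can be crossed in $H$ only by $vy_1'$ and $vy_2'$. Both $H^{y_1}$ and $H^{y_2}$ are $k$-connected. So Observation~\ref{obs:sep} shows that both edges exist and cross it, and that it is a cut. In particular, $v\in D_1\cap D_2$.

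Let $Y$ be the head side of an arc with tail $v$. The vertex $v$ has three neighbors in $Y\cup F$, and hence at least $k-1$ outside. By Lemma~\ref{lem:mader}, $Y$ is disjoint from $F$ and is small.

Finally, suppose that a second colliding pair, with two other tails, gives the set $F^*$. Outside $F\cup F^*$ there are at least $k-2$ neighbors of $v$, and also a non-neighbor of $v$ in $Y$. Lemma~\ref{lem:mader} gives $|F|+|F^*|<\ell$, a contradiction.
\end{proof}

\begin{claim}\label{clm:heads}
There is a set $\mathcal O$ of arcs, containing all small arcs, with the following properties.
\begin{itemize}
\item[(i)] The tail side of each arc in $\mathcal O$ is at least as large as the head side of each small arc with tail $v$.
\item[(ii)] The arcs in $\mathcal O$ have at least $|Z|+t-2$ distinct heads if all arcs with tail $v$ are small, and at least $|Z|+t$ otherwise.
\end{itemize}
\end{claim}
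\begin{proof}
Small arcs satisfy (i). Suppose first that all arcs with tail $v$ are small, and let $\mathcal O$ be the set of small arcs. There are at least $|Z|+t$ of them. By \eqref{eq:tail}, each tail has at most one arc whose head side contains $v$. So Claim~\ref{clm:collide} shows that at most one vertex is the head of several small arcs, and that it is the head of at most three. This gives (ii).

Now suppose that some arc with tail $v$ is not small. Then no arcs collide, so the small arcs, of which there are at least $|Z|+t-1$, have distinct heads. Among all arcs that are not small, choose $y\to w$ with head side $D$ of least size. It satisfies (i), by this choice and \eqref{eq:tail} at $v$. If $w$ is not the head of a small arc, let $\mathcal O$ consist of $y\to w$ and the small arcs.

Otherwise, let $y_1\to w$ be small, with tail side $C_1$. The two arcs do not collide, so $|C_1|<|D|$. By \eqref{eq:tail}, every other arc with tail $y_1$ has a head side smaller than $C_1$, and is therefore small by the choice of $D$. Thus $y_1\ne v$, and $y_1$ is the tail of two small arcs. So there are at least $|Z|+t$ small arcs, and we let $\mathcal O$ be the set of them.
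\end{proof}

Call a vertex \emph{spare} if it is not in $R$ and is not the head of an arc in $\mathcal O$.

\begin{claim}\label{clm:spare}
The head side $Y$ of a small arc with tail $v$ contains two spare vertices other than $u$.
\end{claim}
\begin{proof}
Note that $Y$ avoids $R+v$. Among all witnesses in $H$ for the edges of arcs in $\mathcal O$, choose one whose side $Y^*$ containing the head is an inclusion-minimal subset of $Y$. The set $Y$ itself is a candidate. Let $w^*\in Y^*$ be the head in question.

Suppose that $w\in Y^*-w^*$ is the head of an arc $y\to w$ in $\mathcal O$. The chosen cut and the witness assigned to $y\to w$ are both witnesses in $H^y$. By Claim~\ref{clm:heads}(i) and Lemma~\ref{lem:uncross}, the edge $yw$ has a witness in $H^y$ whose $w$-side lies in $Y^*-w^*$. This is also a witness in $H$, since $vy'$ has no end in $Y$. This contradicts the choice of $Y^*$.

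Hence all vertices of $Y^*-w^*$ are spare. We have $|Y^*|\ge3$ by Observation~\ref{obs:tight}(ii). If $u\in Y^*-w^*$, then $u$ has no neighbor in the opposite side, so $|Y^*|\ge\delta-k+2\ge4$.
\end{proof}

Let $h$ be the number of distinct heads of arcs in $\mathcal O$, and let $\sigma$ be the number of spare vertices. By Claim~\ref{clm:arcs}, $n=|R|+h+\sigma$. The head sides of the $t$ arcs with tail $v$ are disjoint, and at least $t-1$ of them are small. If all are small, then the two extra spare vertices make up for the weaker bound in Claim~\ref{clm:heads}(ii).

In Case II the vertex $u$ is spare, so $h+\sigma\ge|Z|+t+2(t-1)+1$. In Case I all of $A-p$ is spare, and we apply Claim~\ref{clm:spare} to the small head sides other than $A$. This gives $h+\sigma\ge|Z|+t+2(t-2)+|A|-1$. By \eqref{eq:Z}, in both cases
\[
n\ \ge\ 2|R|+n-2s+3t-3-\varepsilon\ \ge\ n+2\delta-2s+t-3-\varepsilon\ \ge\ n+2\delta-2s-1.
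\]
Thus $s\ge\delta$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:b}

Let $\delta=k+1$, and suppose that $s<\min\{k,\lfloor n/2\rfloor\}$. Covered vertices may now have degree $k$ in $H$, and Lemma~\ref{lem:key} has exceptions. We deal with these using the stronger inequality $s\le\delta-2$.

In Case I, let $M=M_0$, $u=p$, and $v=q$. In Case II, take any maximum matching $M$ and any two uncovered vertices $u,v$. In this section, $t$ is the number of tight edges at $v$ \emph{other than $uv$}. Let $R_0$ be the set of $x\in R$ for which $xx'$ crosses $(A,S,B)$. Thus $x\in B$ and $x'\in A$ for $x\in R_0$, and $R_0=\emptyset$ in Case II. Put
\[Z=\{y\in V\setminus\{u,v\}: y\text{ is uncovered or }y'\in R\setminus R_0\},\]
so that $|Z|=|R|-|R_0|+n-2s-2$.

An edge $vz'$ is \emph{special} if $z'\in R_0$ and $z\in N(u)$. For each special edge, fix a witness $(C,T,D)$ for $uz$ in $G-M_z$ with $u\in C$. By Lemma~\ref{lem:key}(ii), $u,v\in C$ and $z,z'\in D$. The edges of $H$ that cross this cut are $uz$ and $vz'$, and no other edge of $G$ at these four vertices crosses it.

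\begin{claim}\label{clm:select}
We have $t\ge2$. For each $y\in Z$ we can select two edges $yw$, tight for $M$, such that $w\notin\{u,v\}$ and either $w$ is uncovered or $w'\in N(u)$. Moreover, we can ensure that if $w\in R$, then $vw$ is special and $y$ is adjacent to $w'$.
\end{claim}
\begin{proof}
Let $y\in Z+v$. In Case I, $(A,S,B)$ is a witness for $uv$ in $G-M_y$, so Lemma~\ref{lem:key} applies to $M_y,u,y$ in both cases. In particular, $M_y$ covers $N(u)-v$. Call an edge $yw\ne uv$ a \emph{conflict} if one of the following holds:
\begin{itemize}
\item $M_y$ misses $w$;
\item $wx\in M_y$ for some $x\in N(u)-v$, and either $wx$ does not cross $(A,S,B)$ or $y$ is adjacent to $x$.
\end{itemize}
Every conflict is tight for $M_y$, by Observation~\ref{obs:tight}(iii) and Lemma~\ref{lem:key}.

We count as in the usual proof that a graph has a matching of size $\min\{\delta,\lfloor n/2\rfloor\}$. Consider the edges at $u$ or $y$ other than $uv$ and the conflicts. Each of them goes to an end of an edge of $M_y$, and each edge of $M_y$ receives at most two. Indeed, if both ends of an edge of $M_y$ lie in $N(u)-v$, then it does not cross $(A,S,B)$, so all edges from $y$ to it are conflicts. If exactly one end does and $y$ is adjacent to both ends, then one of these two edges is a conflict. Hence $v$ has at least $2\delta-2-2s\ge2$ conflicts, and each $y\in Z$ has at least $2\delta-1-2s\ge3$.

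Let $y\in Z$, and take witnesses of its conflicts that are proper for $M_y$. Their far sides from $y$ are disjoint, so we can select two conflicts $yw$ whose far sides avoid $v$. If $y$ is covered by $M$, then $w\ne y'$, so these far sides avoid $y'$ too, and neither $yy'$ nor $vy'$ crosses. So the two witnesses are also proper witnesses for $M$. If $w\in R$, then Lemma~\ref{lem:key}, applied to $M,u,v$, shows that $ww'$ crosses $(A,S,B)$. Thus $vw$ is special, and $y$ is adjacent to $w'$ by the definition of a conflict.
\end{proof}

Let $F$ be the graph formed by the selected edges, the special edges, and the $t$ tight edges at $v$ other than $uv$. The \emph{cuts of} a tight edge of $F$ are its proper witnesses. The only \emph{cut of} a special edge is the one fixed above.

\begin{claim}\label{clm:monotone}
For any cuts of two distinct edges of $F$ at a vertex $x$, the far sides from $x$ have total size less than $\ell$.
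\end{claim}
\begin{proof}
By Observation~\ref{obs:tight}(i), we may assume that one edge is a special edge $vz'$, with cut $(C,T,D)$. Lemma~\ref{lem:mader} at $u$ shows that
\begin{equation}\label{eq:uz}
uz\text{ has no witness in }H\text{ whose far side from }u\text{ contains }z',
\end{equation}
because $z'\in B$. There are three possibilities for the other edge.

\smallskip
\emph{It is a tight edge $vw$.} Let $(Y',T_Y,Y)$ be its cut, with $v\in Y'$. Then $Y\cap A=\emptyset$ by Observation~\ref{obs:tight}(i). Let $Q$ be the boundary of $C\cap Y'$. If $|Q|\le k-2$, then $C\cap Y'\ne\{v\}$, since $v$ has only two neighbors in $D\cup Y$. Then $((C\cap Y')-v,\,Q+v,\,D\cup Y)$ can be crossed in $H$ only by $uz$, so it is a witness contradicting \eqref{eq:uz}. Thus $|Q|\ge k-1$. No edge of $H$ leaves $D\cap Y$, so $D\cap Y=\emptyset$, and \eqref{eq:size} applies.

\smallskip
\emph{It is a selected edge $yz'$.} Since $z'\notin Z$, the edge was selected for $y$, and so $y$ is adjacent to $z$. Let $(E,T_E,E')$ be its cut, with $z'\in E$. Then $z\notin E$, and $z\notin E'$ because the witness is proper. The edges of $H$ leaving $D\cap E$ are $vz'$ and $yz'$, and $z'$ has only two neighbors in $C\cup E'$. As in the proof of Lemma~\ref{lem:mader}, the boundary of $D\cap E$ has size at least $k-1$. The only edge of $H$ that can leave $C\cap E'$ is $uz$. If this corner were nonempty, it would give a witness contradicting \eqref{eq:uz}. So \eqref{eq:size} gives $|C|+|E'|<\ell$.

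\smallskip
\emph{It is another special edge.} Denote the two edges by $vz_i'$ and their cuts by $(C_i,T_i,D_i)$. Put $K=C_1\cap C_2$ and $L=D_1\cup D_2$, and let $Q$ be the boundary of $K$. No edge of $H$ leaves $D_1\cap D_2$, so we are done by \eqref{eq:size} if $|Q|\ge k-1$.

Suppose that $|Q|\le k-2$, and consider the separations $(A,S,B)$ and $(K,Q,L)$. The corner $A\cap L$ contains $z_1$, and the edges of $H$ leaving it all meet $u$. Its boundary therefore has size at least $k-1$, by Observation~\ref{obs:sep}(ii). By \eqref{eq:mod}, the boundary of $B\cap K$ has size at most $k-2$. The edges of $H$ leaving $B\cap K$ all meet $v$, so $B\cap K=\{v\}$. Hence at most $k-2$ vertices other than $v$ lie outside $A\cup L$.

However, $v$ has at least $k-2$ neighbors outside $A\cup L$. Moreover, since $t\ge1$, the first possibility above gives a far side $Y$ that is disjoint from $A\cup L$, and $Y$ contains a non-neighbor of $v$. This is a contradiction.
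\end{proof}

By Claim~\ref{clm:monotone}, if $x_0x_1x_2$ is a path in $F$, then the $x_0$-side of any cut of $x_0x_1$ is smaller than the $x_1$-side of any cut of $x_1x_2$. So, as in Mader's theorem \cite{mader}, $F$ is a forest. Root the component containing $v$ at $v$. We now assign \emph{owners} to some edges of $F$, and call the other end of an owned edge its \emph{head}.
\begin{itemize}
\item The vertex $v$ owns all edges of $F$ at $v$.
\item Each $y\in Z$ in the component of $v$ owns one of its selected edges that leads to a child of $y$.
\item Each other $y\in Z$ owns one of its selected edges for which every far side from $y$ is small. Such an edge exists by Observation~\ref{obs:tight}(i).
\end{itemize}
The heads are distinct. This is clear in the rooted component, and follows from Observation~\ref{obs:tight}(i) in the others. By Claim~\ref{clm:select}, the only heads in $R$ are the children of $v$ along special edges. So there are $|Z|+t$ heads outside $R$.

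For each of the $t$ tight edges of $F$ at $v$, choose a proper witness whose far side from $v$ is as large as possible. These far sides are pairwise disjoint and avoid $A\cup R$. At least $t-1$ of them are small.

\begin{claim}\label{clm:spare2}
Each of these small far sides contains a vertex that is not a head.
\end{claim}
\begin{proof}
Let $Y$ be the small far side chosen for $vw_0$, and suppose that every $w\in Y$ is the head of an edge $y_ww$. Choose a proper witness $(C_w,T_w,D_w)$ for this edge with $w\in C_w$ and $|C_w|$ maximum, taking $C_{w_0}=Y$. The owners $y_w$ are distinct, since $v$ has only one neighbor in $Y$. Each owner is uncovered or has its partner in $R$, so no owner has its partner in $Y$.

We also have $|D_w|\ge|Y|$ for all $w\in Y$. Outside the component of $v$, this holds because $C_w$ is small. For an edge at $v$, every $v$-side has size at least $|Y|$, by Claim~\ref{clm:monotone} and the smallness of $Y$. These sizes increase along paths leading away from $v$.

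Let $w\in Y$ satisfy $C_w\subseteq Y$. We prove two facts.

\smallskip
(1) \emph{For some $x\in C_w-w$, the owner $y_x$ equals $w$ or is adjacent to $w$ in $H$.}

The owners corresponding to $C_w-w$ are $|C_w|-1$ distinct vertices of $C_w\cup T_w$. Since the witness is proper, $w$ has at least $k$ neighbors in $C_w\cup T_w$. So at most $|C_w|-2$ vertices of $(C_w\cup T_w)-w$ are not adjacent to $w$. No owner is the partner of $w$, and (1) follows.

\smallskip
(2) \emph{If $x\in C_w-w$ and $w\notin C_x$, then $y_w\in D_x$. If in addition $y_w=v$ or $C_x\subseteq Y$, then $C_x\subseteq C_w$.}

Only one edge of $H$ leaves $C_w\cap C_x$, so its boundary has size at least $k-1$. Since $|D_x|\ge|Y|\ge|C_w|$, \eqref{eq:size} shows that $D_w\cap D_x\ne\emptyset$. This corner has a boundary of size at most $k-1$, and the only edge of $H$ that can leave it is $y_ww$. Hence $y_w\in D_x$, and $y_ww$ has a witness with sides $C_w\cup C_x$ and $D_w\cap D_x$. Under the additional hypothesis, no edge of $M$ at $y_w$ or $w$ crosses this witness. The maximality of $|C_w|$ then gives $C_x\subseteq C_w$.

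\smallskip
Call $w\in Y$ \emph{closed} if $C_w\subseteq Y$, and $C_x\subseteq C_w$ whenever $x\in C_w-w$ and $w\notin C_x$. By (2), $w_0$ is closed. Choose a closed $w$ with $|C_w|$ minimum, and take $x$ from (1). Since $y_x\in D_x$, we have $w\notin C_x$. Hence $C_x\subseteq C_w-w$.

We show that $x$ is closed, which contradicts the choice of $w$. Let $z\in C_x-x$ with $x\notin C_z$. By (2), $y_x\in D_z$. Since $y_x$ equals $w$ or is adjacent to $w$ in $H$, and $w\ne z$, it follows that $w\notin C_z$. As $w$ is closed, $C_z\subseteq C_w\subseteq Y$. Now (2) gives $C_z\subseteq C_x$, as required.
\end{proof}

We have found pairwise disjoint sets consisting of $v$, the set $R$, the $|Z|+t$ heads outside $R$, and $t-1$ vertices from Claim~\ref{clm:spare2}.

In Case II, $|R|+t\ge k+1$, so
\[n\ge1+|R|+|Z|+2t-1=2(|R|+t)+n-2s-2\ge n+2k-2s.\]
In Case I, we may also count $u$ and the partners of the vertices in $R_0$. These lie in $A$, and they are not heads by Claim~\ref{clm:select}. Here $|R|+t\ge k$, so
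\[n\ge1+|R|+|Z|+2t-1+1+|R_0|=2(|R|+t)+n-2s-1\ge n+2k-2s-1.\]
In both cases $s\ge k$, a contradiction.\qed

\section{Concluding remarks}\label{sec:remarks}

For $\delta>k\ge1$, Li, Zhou, Fujita, and Mao \cite{lzfm} defined $f(k,\delta)$ as the largest $m$ such that every $k$-connected graph with at least $2\delta$ vertices and minimum degree at least $\delta$ has a $k$-removable $m$-matching. They asked for its exact value. Theorem~\ref{thm:main} and the examples in the proof of Corollary~\ref{cor:threshold} give the answer.

\begin{corollary}
For all $k\ge1$, we have $f(k,k+1)=k$, and $f(k,\delta)=\delta$ for every $\delta\ge k+2$.
\end{corollary}

Table~\ref{tab} compares these values with the earlier lower bounds.

\begin{table}[h]
\centering
\begin{tabular}{c|c||c|c|c}
\hline
$k$&$\delta$&earlier lower bound&source&$f(k,\delta)$\\
\hline\hline
$\le3$&$k+1$&$k$&\cite{halin,lzfm,chu}&$k$\\
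$\le2$&$\ge k+2$&$\delta$&\cite{lzfm,hk}&$\delta$\\
$\ge4$&$k+1$&$\lceil(k+2)/2\rceil$&\cite{chu}&$k$\\
$\ge3$&$\ge k+2$&$\max\{\lceil(\delta+1)/2\rceil,\ \delta-k\}$&\cite{ckp,chu}&$\delta$\\
\hline
\end{tabular}
\caption{The function $f(k,\delta)$. The last two rows are new.}\label{tab}
\end{table}

The extremal graphs for Theorem~\ref{thm:main}(b) remain to be classified. Hwang and Kim \cite{hk} conjectured that a $k$-connected graph with minimum degree $k+1$ and at least $2k+2$ vertices has a $k$-removable $(k+1)$-matching unless it is the join of a cycle and a graph on $k-1$ vertices. They proved this for $k=2$. We do not settle their conjecture. Theorem~\ref{thm:main}(b) shows that any other exception falls short by exactly one edge.

\begin{thebibliography}{99}
\bibitem{chu} H. Chu, A sharp extension of Halin's removable-edge theorem to matchings, arXiv:2608.09394, 2026.
\bibitem{ckp} H. Chu, R. Kim, and B. Park, Minimum degree conditions for removable matchings in $k$-connected graphs, arXiv:2607.17533, 2026.
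\bibitem{cj} A. D. W. Clay and T. Jord\'an, Removable trees and matchings in $k$-connected and $k$-edge-connected graphs, arXiv:2608.03643, 2026.
\bibitem{halin} R. Halin, A theorem on $n$-connected graphs, \emph{J. Combin. Theory} 7 (1969), 150--154.
\bibitem{hasunuma} T. Hasunuma, Connectivity preserving trees in $k$-connected or $k$-edge-connected graphs, \emph{J. Graph Theory} 102 (2023), 423--435.
\bibitem{hk} J. Hwang and R. Kim, Removable matchings in $2$-connected graphs, arXiv:2609.06918, 2026.
\bibitem{kriesell} M. Kriesell, Minimal connectivity, arXiv:1101.2357, 2011.
\bibitem{lzfm} H. Li, M. Zhou, S. Fujita, and Y. Mao, From Halin's edge removability to matching removability in $k$-connected graphs, arXiv:2605.24035, 2026.
\bibitem{ln} X. Liu and B. Ning, Removable forests in $k$-connected and $k$-edge-connected graphs, arXiv:2611.23647, 2026.
\bibitem{mader} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, \emph{Arch. Math.} 23 (1972), 219--224.
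\end{thebibliography}

\end{document}
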